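\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eone}{\mathbf{e}_1}
\newcommand{\ud}{u^\dagger}
\newcommand{\dhh}{d_{\mathrm{Hell}}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Sharp Error Bounds for Gaussian Process Approximations of Bayesian Posterior Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the Hellinger error that arises when the forward map or the negative log-likelihood of a Bayesian inverse problem is replaced by a Gaussian process emulator. We prove an upper bound with an absolute constant for emulators of the forward map under arbitrary priors, and a two-sided bound for all sufficiently accurate Gaussian emulators. For a Mat\'ern kernel of smoothness $\nu$ in $K$ dimensions and forward maps in $H^s$, $K/2<s\le\nu+K/2$, the best rates with $N$ design points are $N^{-s/K}$, $N^{-\min(s,2\nu)/K}$ and $N^{-\min(s,\nu)/K}$ for the mean-based, marginal and sample approximations. For stable inverse problems we also find the exact dependence on the noise level and, for $\nu>1$, a sequential design that is optimal among all deterministic methods.
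\end{abstract}

\section{Introduction}
In a Bayesian inverse problem, a prior distribution on the inputs of a mathematical model is conditioned on noisy observations of its outputs \cite{stuart10}. Exploring the resulting posterior takes many model evaluations. When these are expensive, it is common to run the model at $N$ design points only and to replace it elsewhere by a Gaussian process emulator \cite{sacks,ko}. One may then use the mean of the emulator, one sample of it, or the expected value of the random likelihood. This gives the {\em mean-based}, {\em sample} and {\em marginal} approximations of the posterior.

Stuart and Teckentrup \cite[Theorems 4.2, 4.9 and 4.11]{st} bounded the Hellinger error of these approximations by moments of the emulator error. For a Mat\'ern kernel of smoothness $\nu$ and a design with fill distance $h$, their bounds for the marginal and sample approximations contain a term $h^\nu$, which they suggested is sharp. The analysis has been extended to non-Gaussian surrogates \cite{lst}, estimated hyper-parameters \cite{t20}, posterior-weighted norms \cite{hstz} and multilevel emulators \cite{stk}. Garegnani \cite{gar} estimated the additional error from computing the expected likelihood by Monte Carlo. The resulting bounds on the distance to the true posterior are of first order in the predictive standard deviation, and their constants are not tracked sharply in the noise level $\sigma$. The proofs in \cite{st} give constants of size $\exp(C/\sigma^2)$. For deterministic perturbations of the likelihood, the role of the normalising constant is studied in \cite{sprungk}, and lower bounds are given in \cite{cl}.

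The aim of this work is to replace these upper bounds by the exact order of the error. Theorem \ref{thm:upper} bounds the error for any Gaussian emulator of the forward map, with an absolute constant and no assumptions on the prior or the model. Theorem \ref{thm:two} gives the order of the error, from above and below, for each individual problem and each sufficiently accurate emulator. Both show that the predictive variance, rather than its square root, governs the marginal approximation. This cancellation is visible in known formulas for the marginal likelihood \cite{jgvm,hstz,rdh}, but to our knowledge it has not been used in an error bound. For a fixed Mat\'ern kernel on a domain in $\R^K$ and forward maps in $H^s$, $K/2<s\le\nu+K/2$, we obtain the following rates (Corollary \ref{cor:rates}).
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}\hline
 & mean-based & marginal & sample\\ \hline
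upper bound in \cite{st,t20} & $N^{-s/K}$ & $N^{-\min(s,\nu)/K}$ & $N^{-\min(s,\nu)/K}$\\
exact order, best design & $N^{-s/K}$ & $N^{-\min(s,2\nu)/K}$ & $N^{-\min(s,\nu)/K}$\\ \hline
\end{tabular}
\end{center}
So $h^\nu$ is sharp for the sample approximation, and is not sharp for the marginal one. For $s=\nu+K/2$, Theorem \ref{thm:rates} gives the order of the error for every design of small fill distance, however irregular.

We then let the noise level tend to zero, for problems in which the data determine the parameter stably. Theorem \ref{thm:noise} gives the joint order of the error in $h$ and $\sigma$. The conclusions of \cite{st} ask for error bounds for designs adapted to a concentrated posterior. Adapted designs are studied in \cite{lm,sn,hstz,ks}, among others, and minimax rates for general smooth potentials in \cite{hb}, but we are not aware of matching upper and lower bounds in the present setting. Theorem \ref{thm:seq} shows that for $s=\nu+K/2$ and $\nu>1$, the number of model evaluations needed for Hellinger error $\varepsilon$ is of order
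\[
\log\log(1/\sigma)+(\sigma^{\nu-1}/\varepsilon)^{K/s},
\]
and that a mean-based approximation attains this. For fixed small $\varepsilon$, a design chosen in advance needs of order $\sigma^{-K/\nu}$ points.

Section \ref{sec:inv} describes the inverse problem, and section \ref{sec:gp} contains the estimates on Gaussian process regression that we need. The error in the posterior is analysed in section \ref{sec:app}, and the small noise limit in section \ref{sec:noise}. Section \ref{sec:conc} lists the cases that remain open.

\section{Bayesian Inverse Problems}\label{sec:inv}
Let $\mu_0$ be a prior probability measure on a measurable space $X$, and let $\G:X\to\R^J$ be a measurable forward map. We observe $y=\G(u)+\eta$ with $\eta\sim\mathcal N(0,\sigma^2I)$. Other noise covariances reduce to this case by a linear change of variables. With $\|\cdot\|$ the Euclidean norm, the posterior $\mu^y$ is given by
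\[
\frac{d\mu^y}{d\mu_0}=\frac{L}{Z},\qquad L=\exp(-\Phi),\qquad \Phi(u)=\frac{\|y-\G(u)\|^2}{2\sigma^2},\qquad Z=\EE_{\mu_0}(L).
\]
The Hellinger distance is defined by $\dhh(\mu,\tilde\mu)^2=\frac12\int(\sqrt{d\mu}-\sqrt{d\tilde\mu})^2$. We write
\[
\VV_\mu(g)=\inf_{c\in\R}\EE_\mu(g-c)^2=\frac12\iint\big(g(u)-g(u')\big)^2\mu(du)\mu(du').
\]
The following elementary lemma removes the need to estimate approximate normalising constants.

\begin{lemma}\label{lem:hell}
Let $W>0$ be $\mu$-integrable, and let $d\tilde\mu=W\,d\mu/\EE_\mu(W)$. Then
\[
\dhh(\mu,\tilde\mu)^2\le\frac{\VV_\mu(\sqrt W)}{\EE_\mu(W)}\le2\dhh(\mu,\tilde\mu)^2
\qquad\text{and}\qquad
\frac{\VV_\mu(\sqrt W)}{\EE_\mu(W)}\le\EE_\mu\big(1-\sqrt W\big)^2 .
\]
\end{lemma}
\begin{proof}
With $\beta=\EE_\mu(\sqrt W)/\sqrt{\EE_\mu(W)}\in(0,1]$, we have $\dhh^2=1-\beta$. The quotient equals $1-\beta^2$, which is also $\min_c\EE_\mu(1-c\sqrt W)^2$.
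\end{proof}

Sections \ref{sec:gp}, \ref{ssec:rates} and \ref{sec:noise} use the following assumption.

\medskip
\noindent{\bf Assumption A.} $X$ is the closure of a bounded Lipschitz domain in $\R^K$, and $\mu_0$ has a Lebesgue density that is bounded above and away from zero.
\medskip

Balls $B(x,r)$ are closed, and $|E|$ denotes Lebesgue measure. Under Assumption A, $X\cap B(x,r)$ contains a ball of radius comparable to $r$ whenever $x\in X$ and $r\le\diam X$. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Unless stated otherwise, constants may depend on $X$, $\mu_0$, $J$, the kernel and the fixed parameters in each statement. They never depend on the design or on the number $M$ of samples. Throughout, $\phi:\R^K\to[0,1]$ is a smooth function, equal to $1$ on $B(0,1/2)$ and supported in the open unit ball, and $\eone$ is the first unit vector. Note that
\begin{equation}\label{eq:bump}
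\|\phi((\cdot-x)/r)\|_{H^s(\R^K)}\lesssim r^{K/2-s}\qquad\text{for } 0<r\le\diam X,\ s\ge0 .
\end{equation}

\section{Gaussian Process Regression}\label{sec:gp}
Let $k$ be a fixed Mat\'ern kernel with smoothness parameter $\nu>0$, and put $\tau=\nu+K/2$. Conditioning the centred Gaussian process with covariance $k$ on the values of $f$ at a design $U=\{u^1,\dots,u^N\}\subset X$ gives a Gaussian process with mean and covariance
\begin{equation}\label{eq:pred}
m_N^f(u)=k(u,U)^Tk(U,U)^{-1}f(U),\qquad k_N(u,u')=k(u,u')-k(u,U)^Tk(U,U)^{-1}k(u',U).
\end{equation}
Vector-valued functions are emulated with independent components. We write
\[
P(u)=k_N(u,u)^{1/2},\qquad d_U(u)=\min_n\|u-u^n\|,\qquad h=\sup_Xd_U,\qquad q_U=\tfrac12\min_{i\ne j}\|u^i-u^j\|.
\]
Designs with $h/q_U$ bounded by a fixed constant are called {\em quasi-uniform}; they satisfy $h\asymp N^{-1/K}$.

The space $H^s(X)$ consists of restrictions of functions in $H^s(\R^K)$, with the quotient norm, and we extend functions to $\R^K$ without comment. The native space of $k$ on $\R^K$ is $H^\tau(\R^K)$, with an equivalent norm $\|\cdot\|_k$, and $m_N^f$ is the interpolant of least native norm. Hence, for every design \cite{wendland}, \cite[Section 3]{st},
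\begin{equation}\label{eq:native}
\|m_N^f\|_{H^\tau(\R^K)}\lesssim\|f\|_{H^\tau(X)},\qquad P(u)=\sup\{|g(u)|:\|g\|_k\le1,\ g|_U=0\}.
\end{equation}

\subsection{Error in the predictive mean}
The results of this subsection are standard in scattered data approximation \cite{nww05,nww06}. We include the proofs because we need local versions. Let $|\cdot|_{H^s(B)}$ denote the Sobolev--Slobodeckij seminorm and $[\cdot]_{\alpha,B}$ the H\"older seminorm.

\begin{lemma}\label{lem:local}
Let $s>K/2$ and $0<\alpha<\min(1,s-K/2)$. There is $\delta\in(0,1/2]$ such that the following hold for $g\in H^s(\R^K)$, $x\in X$ and $B=B(x,r)$.
\begin{itemize}
\item[(a)] If $r\le\diam X$, then $r^\alpha[g]_{\alpha,B}\lesssim(r^{-K}\int_{X\cap B}g^2)^{1/2}+r^{s-K/2}|g|_{H^s(B)}$.
\item[(b)] If $r\le\diam X$, $g|_U=0$ and $d_U\le\delta r$ on $X\cap B$, then $\sup_B|g|\lesssim r^{s-K/2}|g|_{H^s(B)}$.
\item[(c)] If $0<t\le\delta\min(r,\diam X)$, $g|_U=0$ and $d_U\le t$ on $X\cap B(x,2r)$, then
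\[
\sup_{X\cap B}|g|\lesssim t^{s-K/2}\|g\|_{H^s(\R^K)},\qquad\|g\|_{L^2(X\cap B)}\lesssim t^s\|g\|_{H^s(\R^K)}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
The Bramble--Hilbert lemma \cite{ds}, the Sobolev embedding and scaling give a polynomial $p$ of degree less than $s$ with
\[
\sup_B|g-p|+r^\alpha[g-p]_{\alpha,B}\lesssim r^{s-K/2}|g|_{H^s(B)}.
\]
Let $B'\subset X\cap B(x,r/2)$ be a ball of radius comparable to $r$. By equivalence of norms on polynomials, $\sup_B|p|+r\sup_B\|\nabla p\|\lesssim(r^{-K}\int_{B'}p^2)^{1/2}$. This gives (a). In (b), each point of $B'$ is within $\delta r$ of a point of $U\cap B$, where $|p|=|g-p|$. Hence $\sup_B|p|\lesssim\sup_B|g-p|+\delta\sup_B|p|$, and the last term can be absorbed if $\delta$ is small. For (c), cover $X\cap B$ by balls of radius $t/\delta$, centred in $X\cap B$ and with bounded overlap. Apply (b) on each, and sum the squared seminorms.
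\end{proof}

From now on, $h_0$ denotes a sufficiently small positive constant.

\begin{proposition}\label{prop:mean}
Let $K/2<s\le\tau$ and $h\le h_0$. If $s<\tau$, suppose that $U$ is quasi-uniform. Then
\[
\|f-m_N^f\|_{L^2(X)}\lesssim h^s\|f\|_{H^s(X)},\qquad\sup_X|f-m_N^f|\lesssim h^{s-K/2}\|f\|_{H^s(X)}.
\]
\end{proposition}
\begin{proof}
For $s=\tau$, use \eqref{eq:native} and Lemma \ref{lem:local}(c) with $r=\diam X$ and $t=h$. For $s<\tau$, by \cite[Theorem 3.4]{nww06} there is $\tilde f$ with $\tilde f|_U=f|_U$, $\|\tilde f\|_{H^s}\lesssim\|f\|_{H^s}$ and Fourier transform supported in a ball of radius $C/q_U$. Thus $\|\tilde f\|_{H^\tau}\lesssim h^{s-\tau}\|f\|_{H^s}$ and $m_N^{\tilde f}=m_N^f$. Apply Lemma \ref{lem:local}(c) to $f-\tilde f$ in $H^s$ and to $\tilde f-m_N^{\tilde f}$ in $H^\tau$.
\end{proof}

\subsection{Size and oscillation of the predictive variance}
A posterior does not change when a constant is added to $\Phi$. For lower bounds, it is therefore not enough to know that $P$ is large: we must show that it is never close to a constant. This is part (c) below. Part (a) is classical (see e.g.\ \cite{dms}), and part (b) follows the idea of Krieg and Sonnleitner \cite{krieg} of measuring a design by norms of $d_U$.

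\begin{proposition}\label{prop:var}
Let $U$ be any design with $h\le h_0$, and let $j\in\{1,2\}$. Then
\[
\text{(a)}\ \ d_U^\nu\lesssim P\lesssim h^\nu\text{ on }X,\qquad
\text{(b)}\ \ \|P^j\|_{L^2(X)}\asymp\|d_U^{j\nu}\|_{L^2(X)},\qquad
\text{(c)}\ \ \VV_{\mu_0}(P^j)\asymp\|d_U^{j\nu}\|_{L^2(X)}^2.
\]
\end{proposition}
\begin{proof}
We use Lemma \ref{lem:local} with $s=\tau$.

(a) For the lower bound, insert a multiple of $\phi((\cdot-u)/d_U(u))$ in \eqref{eq:native} and use \eqref{eq:bump}. The upper bound follows from Lemma \ref{lem:local}(c).

(b) For $u\in X\setminus U$, consider the condition that $d_U\le\delta r$ on $X\cap B(u,r)$. It holds for $r=h/\delta$ and fails for small $r$. So there is $r(u)\le h/\delta$ such that it holds for $r(u)$ and fails for $r(u)/2$. By Lemma \ref{lem:local}(b), $P(u)\lesssim r(u)^\nu$. On the other hand, some $x\in X\cap B(u,r(u)/2)$ has $d_U(x)>\delta r(u)/2$. Then $d_U\ge\delta r(u)/4$ on $X\cap B(x,\delta r(u)/4)$, which is a subset of $B(u,r(u))$ of measure $\gtrsim r(u)^K$. Consequently $P^j$ is bounded by a constant times the Hardy--Littlewood maximal function of $\mathbf 1_Xd_U^{j\nu}$. The maximal theorem in $L^2$ gives the upper bound, and (a) gives the lower bound.

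(c) Let $t^2=|X|^{-1}\int_XP^2$. We claim that
\begin{equation}\label{eq:small}
|\{u\in X:P(u)\le t/2\}|\gtrsim1.
\end{equation}
Define $r$ by $r^\nu=\Lambda t$, for a constant $\Lambda$ to be chosen. By (a), $r\le\diam X$ if $h_0$ is small. Take a maximal family of disjoint balls $B_i=B(x_i,r)$ with centres in $X$. Their number $n$ satisfies $n\asymp r^{-K}$, uniformly in $\Lambda$. Call $i$ good if
\[
\int_{X\cap B_i}P^2\le2|X|t^2/n\lesssim r^Kt^2.
\]
At least half of the indices are good. If $B(x_i,r/2)$ contains no design point, then $d_U\ge r/4$ on $B(x_i,r/4)$, so the integral is $\gtrsim r^{K+2\nu}=\Lambda^2r^Kt^2$ by (a). We fix $\Lambda$ so large that this is impossible for good $i$.

Let $i$ be good, and let $z_i\in U\cap B(x_i,r/2)$. Each $g$ in the supremum \eqref{eq:native} satisfies $|g|\le P$ on $X$, so Lemma \ref{lem:local}(a) gives $r^\alpha[g]_{\alpha,B_i}\lesssim t$. Since $g(z_i)=0$, we get $P\lesssim\theta^\alpha t$ on $X\cap B(z_i,\theta r)$, for $\theta\le1/2$. For a small constant $\theta$, we thus have $P\le t/2$ on these sets. They are disjoint and have total measure $\gtrsim nr^K\gtrsim1$, which proves \eqref{eq:small}.

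Now let $T^2=|X|^{-1}\int_XP^{2j}$, so that $T\ge t^j$ and $P^j\le T/2$ on the set in \eqref{eq:small}. If $c\ge3T/4$, this set shows that $\|P^j-c\|_{L^2(X)}\gtrsim T$. If $0\le c<3T/4$, the triangle inequality shows the same. Hence $\VV_{\mu_0}(P^j)\asymp T^2$, and (b) completes the proof.
\end{proof}

\section{Approximation of the Bayesian posterior distribution}\label{sec:app}
By an {\em emulator} of $f\in\{\G,\Phi\}$ we mean any jointly measurable Gaussian random field $f_N=m_N+\xi$ on $X$, where $\xi$ is centred. Until subsection \ref{ssec:rates}, it need not have the form \eqref{eq:pred}, and its components may be correlated. Expectation over the emulator is denoted by $\EE$, and the corresponding $L^p$ norm by $\|\cdot\|_p$. We put
\[
e(u)=m_N(u)-f(u),\qquad v(u)=\EE\|\xi(u)\|^2.
\]
When $\G$ is emulated, we let $\Phi_N=\|y-\G_N\|^2/(2\sigma^2)$. With independent copies $\Phi_N^{(i)}$ of $\Phi_N$, define
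\[
L_M=\frac1M\sum_{i=1}^M\exp(-\Phi_N^{(i)})\quad(M\in\N),\qquad L_\infty=\EE\exp(-\Phi_N).
\]
Let $\mu^{y,N}_M$ be the probability measure proportional to $L_M\mu_0$, and let
\[
\Err_M=\big(\EE\,\dhh(\mu^y,\mu^{y,N}_M)^2\big)^{1/2}.
\]
The sample approximation is the case $M=1$, and the marginal approximation is the case $M=\infty$, where $1/M$ is read as $0$. The other values of $M$ give the Monte Carlo approximations of \cite{gar}. The mean-based approximation is obtained by replacing $\xi$ with $0$, and we denote its error by $\Err_{\rm mean}$.

\subsection{An upper bound for emulators of the forward map}
\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that for every prior, forward map, $y$ and $\sigma$, every emulator of $\G$ and every $M\in\N\cup\{\infty\}$,
\begin{equation}\label{eq:upper}
\Err_M^2\le\frac CZ\int_X\omega\left(\frac{\|e\|^2}{\sigma^2}+\frac{v^2}{\sigma^4}+\frac{v}{M\sigma^2}\right)d\mu_0,
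\qquad
\omega=\exp\left(-\frac{(\|y-\G\|-\|e\|)_+^2}{32(\sigma^2+v)}\right)\le1 .
\end{equation}
The same bound, with $v=0$, holds for $\Err_{\rm mean}^2$.
\end{theorem}
\begin{proof}
All constants in this proof are absolute. By Lemma \ref{lem:hell},
\[
\Err_M^2\le\frac1Z\int_X\EE\big(\sqrt{L_M}-\sqrt L\big)^2d\mu_0,
\]
so it suffices to estimate the integrand at a fixed $u$. Let $\psi(x)=\exp(-\|x\|^2/4)$ on $\R^J$. Then
\begin{equation}\label{eq:psi}
\|\nabla\psi(x)\|+\|\nabla\psi(x)\|^2/\psi(x)+\|\nabla^2\psi(x)\|_{\rm op}\lesssim\exp(-\|x\|^2/8).
\end{equation}
Put $z_0=(\G-y)/\sigma$, $z=(m_N-y)/\sigma$, $\zeta=\xi/\sigma$, $S=v/\sigma^2$ and $t=(\|z_0\|-\|z-z_0\|)_+$. Then $\sqrt L=\psi(z_0)$ and $\omega=\exp(-t^2/(32+32S))$. Every point on the segment from $z_0$ to $z$ has norm at least $t$, and so
\begin{equation}\label{eq:bias}
|\psi(z)-\psi(z_0)|^2\lesssim\omega\|e\|^2/\sigma^2.
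\end{equation}
If $S=0$ we are done, so suppose that $S>0$.

Let $\varrho$ be the empirical measure of the $M$ copies of $\zeta$, or the law of $\zeta$ if $M=\infty$. Then $\sqrt{L_M}=\|\psi(z+\cdot)\|_{L^2(\varrho)}$. Write $\psi(z+x)=\psi(z)+l(x)+T(x)$ with $l(x)=\nabla\psi(z)\cdot x$. Jensen's inequality and the concavity of the square root give
\[
0\le\|\psi(z)+l\|_{L^2(\varrho)}-\psi(z)-\int l\,d\varrho\le\frac1{2\psi(z)}\int l^2d\varrho .
\]
By the triangle inequality in $L^2(\varrho)$, it follows that
\begin{equation}\label{eq:three}
\big|\sqrt{L_M}-\psi(z)\big|\le\Big|\int l\,d\varrho\Big|+\frac{\|\nabla\psi(z)\|^2}{2\psi(z)}\int\|x\|^2d\varrho+\|T\|_{L^2(\varrho)}.
\end{equation}
Since $\|\zeta\|^2/S$ is a convex combination of squared standard normal variables,
\begin{equation}\label{eq:gauss}
\EE\exp\big(\|\zeta\|^2/(4S)\big)\le\sqrt2 .
\end{equation}
In particular, $\EE\|\zeta\|^4\lesssim S^2$. Using \eqref{eq:psi} and $\|z\|\ge t$, and the fact that $\zeta$ is centred, the first two terms in \eqref{eq:three} have second moments $\lesssim\omega S/M$ and $\lesssim\omega S^2$. The third has second moment $\EE\,T(\zeta)^2$. By Taylor's theorem and \eqref{eq:psi},
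\[
|T(x)|\lesssim\|x\|^2\big(\exp(-t^2/32)+\mathbf 1_{\|x\|>t/2}\big).
\]
Moreover, by \eqref{eq:gauss},
\[
\EE\big(\|\zeta\|^4\mathbf 1_{\|\zeta\|>t/2}\big)\le\EE\Big(\|\zeta\|^4\exp\frac{\|\zeta\|^2-t^2/4}{8S}\Big)\lesssim S^2\exp\Big(-\frac{t^2}{32S}\Big).
\]
Hence $\EE\,T(\zeta)^2\lesssim\omega S^2$. Together with \eqref{eq:bias}, this proves the theorem.
\end{proof}

Theorem \ref{thm:upper} needs neither compactness of $X$ nor uniform convergence of the emulator, and it applies to infinite dimensional parameters. Where $\|e\|$ and $v^{1/2}$ are at most $\sigma$, the weight $\omega$ is bounded by a constant times a power of the likelihood. The error is thus measured under a tempered posterior, which will be essential in section \ref{sec:noise}. With $\omega$ replaced by $1$ and $v^2$ by $\EE\|\xi\|^4$, the proof also applies to non-Gaussian surrogates.

\subsection{Two-sided bounds}
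We now allow emulators of either $\G$ or $\Phi$. Define
\[
g=\Phi_N-\Phi,\qquad W=\exp(-g),\qquad\bar g=-\log\EE(W),\qquad D(u,u')=W(u)-W(u').
\]
Let $W_M=L_M/L$, $D_M(u,u')=W_M(u)-W_M(u')$ and $Y=\EE_{\mu^y}(W_M)$. By Lemma \ref{lem:hell},
\begin{equation}\label{eq:pair}
\Err_M^2\asymp\iint\EE\left(\frac{\big(\sqrt{W_M(u)}-\sqrt{W_M(u')}\big)^2}{Y}\right)\mu^y(du)\mu^y(du'),
\end{equation}
with absolute constants. We first prove a general lower bound.

\begin{lemma}\label{lem:lower}
Let $\chi(u)=\|W(u)\|_2$, and suppose that $\bar\chi=\EE_{\mu^y}(\chi)<\infty$. Then, with an absolute constant,
\[
\Err_M^2\gtrsim\frac1{\bar\chi}\iint\frac{(\EE D)^2+M^{-1}(\EE|D|)^2}{\chi(u)+\chi(u')}\,\mu^y(du)\mu^y(du').
\]
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, $(\EE|D_M|)^2$ is at most the integrand in \eqref{eq:pair} multiplied by
\[
\EE\Big(Y\big(\sqrt{W_M(u)}+\sqrt{W_M(u')}\big)^2\Big)\le2\bar\chi\,\big(\chi(u)+\chi(u')\big).
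\]
Here we used $\|W_M(u)\|_2\le\chi(u)$ and $\|Y\|_2\le\bar\chi$. It remains to bound $\EE|D_M|$ from below. Clearly $\EE|D_M|\ge|\EE D|$. For finite $M$, let tildes denote independent copies. Symmetrisation and Khintchine's inequality in $L^1$ give
\[
2\,\EE|D_M|\ge\EE|D_M-\tilde D_M|\gtrsim M^{-1/2}\EE|D-\tilde D|\ge M^{-1/2}\big(\EE|D|-|\EE D|\big).
\]
Hence $\EE|D_M|\gtrsim|\EE D|+M^{-1/2}\EE|D|$.
\end{proof}

\begin{theorem}\label{thm:two}
Suppose that $\sup_{u\in X}\EE\exp(8|g(u)|)\le A$. Then, for all $M\in\N\cup\{\infty\}$,
\[
\Err_M^2\asymp\VV_{\mu^y}(\bar g)+M^{-1}\EE\,\VV_{\mu^y}(g),
\]
with constants that depend only on $A$.
\end{theorem}
\begin{proof}
Fix $u$ and $u'$, and let $\Delta=g(u)-g(u')$ and $\gamma=\max(|g(u)|,|g(u')|)$. Then $\EE\exp(8\gamma)\le2A$ and $|\Delta|\exp(-\gamma)\le|D|\le|\Delta|\exp(\gamma)$. The variable $\Delta$ is a polynomial of degree at most two in jointly Gaussian variables. For such polynomials all $L^p$ norms, $0<p<\infty$, are equivalent, with constants depending only on the exponents \cite[Chapters 5 and 6]{janson}. By H\"older's inequality,
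\[
\|D\|_4\le\|\Delta\|_8\|\exp(\gamma)\|_8\lesssim\|\Delta\|_2,\qquad
\EE|D|\ge\frac{(\EE|\Delta|^{1/2})^2}{\EE\exp(\gamma)}\gtrsim\|\Delta\|_2 .
\]
Since $|\bar g|\le\frac18\log A$, we also have $|\EE D|\asymp|\bar g(u)-\bar g(u')|$. As $\chi\le A^{1/8}$, Lemma \ref{lem:lower} gives the lower bound.

For the upper bound, the integrand in \eqref{eq:pair} is at most
\[
\EE\Big(\frac{D_M^2}{Y\,W_M(u)}\Big)\le\|D_M\|_4^2\,\|Y^{-1}\|_4\,\|W_M(u)^{-1}\|_4 .
\]
By Jensen's inequality, each of the last two factors is at most $A^{1/4}$. Expanding the fourth moment of a sum of independent centred variables gives $\|D_M\|_4\lesssim|\EE D|+M^{-1/2}\|D\|_4$. Integrating over $u$ and $u'$ completes the proof.
\end{proof}

Some hypothesis is needed in Theorem \ref{thm:two}, because the Hellinger distance is bounded and the right-hand side is not. For an emulator of $\G$, we have $|g|\le\Phi+2(\|e\|^2+\|\xi\|^2)/\sigma^2$. By \eqref{eq:gauss}, the hypothesis therefore holds if $\G$ and $e$ are bounded and $v\le\sigma^2/64$. In particular, it holds for large $N$ under the assumptions of \cite[Theorems 4.9 and 4.11]{st}. For an emulator of $\Phi$, we have $g=e+\xi$ and $\bar g=e-v/2$, and we obtain the following.

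\begin{corollary}\label{cor:phi}
For an emulator of $\Phi$ with $|e|+v\le A_0$ on $X$,
\[
\Err_{\rm mean}^2\asymp\VV_{\mu^y}(e),\qquad
\Err_M^2\asymp\VV_{\mu^y}(e-v/2)+M^{-1}\big(\VV_{\mu^y}(e)+\EE\,\VV_{\mu^y}(\xi)\big),
\]
with constants that depend only on $A_0$. In particular, they do not depend on $Z$, $\sigma$ or the prior.
\end{corollary}

\subsection{Exact rates for Mat\'ern emulators}\label{ssec:rates}
We return to Assumption A and the emulator \eqref{eq:pred}. Fix $\sigma,R>0$, and let $\PP$ be the set of problems $(\G,y)$ with $\|\G\|_{H^s(X;\R^J)}\le R$ and $\|y\|\le R$. In this subsection, constants may depend on $\sigma$.

\begin{theorem}\label{thm:rates}
Let $K/2<s\le\tau$, and let $U$ be any design with $h\le h_0$. If $s<\tau$, suppose that $U$ is quasi-uniform. Then, whether $\G$ or $\Phi$ is emulated, and for all $M\in\N\cup\{\infty\}$,
\[
\sup_\PP\Err_{\rm mean}\asymp h^s,\qquad
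\sup_\PP\Err_M\asymp h^s+\|d_U^{2\nu}\|_{L^2(X)}+M^{-1/2}\|d_U^\nu\|_{L^2(X)}.
\]
The lower bounds hold for all $s>K/2$, and without quasi-uniformity.
\end{theorem}
\begin{proof}
Since $H^s(X)$ is an algebra of bounded functions, $\|\Phi\|_{H^s(X)}\lesssim1$ on $\PP$. Hence $Z\asymp1$, and $\mu^y$ has density comparable to $1$. The upper bounds now follow from Theorem \ref{thm:upper} or Corollary \ref{cor:phi}, together with Propositions \ref{prop:mean} and \ref{prop:var}. For the lower bounds, we treat the three terms separately.

For the first term, we use the classical fooling function argument \cite{novak}. Choose $x\in X$ with $d_U(x)=h$, and let $\beta=c\,h^{s-K/2}\phi((\cdot-x)/h)$. By \eqref{eq:bump}, the problems $\G_\pm=\pm\beta\eone$, $y=R\eone$ lie in $\PP$ for a small constant $c$. They agree on $U$, so their approximate posteriors have the same law. Their potentials differ by $2R\beta/\sigma^2$. By Corollary \ref{cor:phi}, applied to this deterministic perturbation, their true posteriors $\mu_\pm$ satisfy
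\[
\dhh(\mu_+,\mu_-)^2\asymp\VV_{\mu_0}(\beta)\gtrsim h^{2s-K}\,|X\cap B(x,h/2)|\,|X\setminus B(x,h)|\gtrsim h^{2s}.
\]
By the triangle inequality, the error is $\gtrsim h^s$ for one of the two problems.

For the second term, take $\G=0$ and $y=0$. Then $m_N=0$ and $\mu^y=\mu_0$, and Theorem \ref{thm:two} applies if $h_0$ is small. We have $\bar g=-P^2/2$ if $\Phi$ is emulated, and $\bar g=\frac J2\log(1+P^2/\sigma^2)$ if $\G$ is emulated. In both cases $\VV_{\mu_0}(\bar g)\asymp\VV_{\mu_0}(P^2)$, and Proposition \ref{prop:var}(c) gives the claim.

For the third term, first suppose that $\Phi$ is emulated, and take the same problem. Then $g=\xi$. Since $\|\xi(u)-\xi(u')\|_2\ge|P(u)-P(u')|$, we have $\EE\,\VV_{\mu_0}(\xi)\ge\VV_{\mu_0}(P)$. If $\G$ is emulated, take $\G=0$ and $y=R\eone$, so that $\mu^y=\mu_0$ and $g=-R\xi^1/\sigma^2+\|\xi\|^2/(2\sigma^2)$. The odd and even parts in $\xi$ are orthogonal, so
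\[
\EE\,\VV_{\mu_0}(g)\gtrsim\EE\,\VV_{\mu_0}(\xi^1)\ge\VV_{\mu_0}(P).
\]
In both cases, Theorem \ref{thm:two} and Proposition \ref{prop:var}(c) give the claim.
\end{proof}

\begin{corollary}\label{cor:rates}
Let $K/2<s\le\tau$. For large $N$, the infima over all $N$-point designs of $\sup_\PP\Err_{\rm mean}$, $\sup_\PP\Err_\infty$ and $\sup_\PP\Err_1$ are of order
\[
N^{-s/K},\qquad N^{-\min(s,2\nu)/K}\qquad\text{and}\qquad N^{-\min(s,\nu)/K},
\]
respectively. Quasi-uniform designs attain these orders.
\end{corollary}
\begin{proof}
For any design, a volume comparison gives $d_U\gtrsim N^{-1/K}$ on at least half of $X$. For quasi-uniform designs, $d_U\lesssim N^{-1/K}$ everywhere. So Theorem \ref{thm:rates} gives the result for designs with $h\le h_0$. If $h>h_0$, the fooling function argument with radius $h_0$ shows that the errors are $\gtrsim1$.
\end{proof}

For $s=\tau$, which is the case treated in \cite[Corollary 4.10]{st}, the rate of the marginal approximation improves from $h^\nu$ to $h^{\min(\nu+K/2,\,2\nu)}$. Including the emulator variance thus costs nothing in the rate exactly when $\nu\ge K/2$. The lower bounds $N^{-2\nu/K}$ and $N^{-\nu/K}$ came from $\G=0$, so they persist however smooth the forward map is.

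In the experiments of \cite{st}, the marginal likelihood was computed by Monte Carlo. By Theorem \ref{thm:rates}, for fixed $M$ the term $M^{-1/2}h^\nu$ eventually dominates. This may explain why the rate $h^\nu$ was seen there in some tests of the marginal approximation.

\section{The small noise limit}\label{sec:noise}
In this section we emulate $\G$, and all constants are independent of $\sigma$. We assume that $J\ge K$ and $\sigma\le\sigma_0$, for a sufficiently small constant $\sigma_0$. Fix $\kappa\ge2$ and $R$. Let $\PP_\sigma$ be the set of problems $(\G,y)$ such that $\|\G\|_{H^s(X;\R^J)}\le R$ and, for some $\ud\in X$,
\begin{equation}\label{eq:stable}
\kappa^{-1}\big(\|u-\ud\|+\sigma\big)\le\|\G(u)-y\|+\sigma\le\kappa\big(\|u-\ud\|+\sigma\big)\qquad\text{for all }u\in X.
\end{equation}
This holds, for a suitable $\kappa$, if $\G$ is bi-Lipschitz and $\|y-\G(\ud)\|\lesssim\sigma$. It implies that $Z\asymp\sigma^K$. The density of $\mu^y$ is therefore $\lesssim\sigma^{-K}\exp(-c\|u-\ud\|^2/\sigma^2)$ on $X$, and it is comparable to $\sigma^{-K}$ within any fixed multiple of $\sigma$ from $\ud$.

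For $x\in X$, let $\iota_x(u)=(u-x,0)\in\R^J$. We take $R$ so large that it exceeds $\|\iota_x\|_{H^\tau(X)}+1$ and the $H^\tau$ norms of all interpolants of $\iota_x$, as \eqref{eq:native} allows. If $\|\G-\iota_x\|\le\sigma/2$ on $X$, then $(\G,0)$ satisfies \eqref{eq:stable} with $\ud=x$. We also fix a cube $Q_0$ of side at most $1$ in the interior of $X$.

\begin{lemma}\label{lem:fool}
Let $K/2<s\le\tau$ and $l\in\N$. Let $Q\subset Q_0$ be a cube of side $\rho\ge\sigma$ whose interior contains at most $l^K/2$ points of $U$. Then there are $x\in Q$ and $(\G_\pm,0)\in\PP_\sigma$, with $\G_\pm=\iota_x$ on $U$, whose posteriors satisfy
\[
\dhh(\mu_+,\mu_-)\gtrsim\min\big(1,\ (\rho/l)^s\rho^{-K/2}\sigma^{-1}\big).
\]
If $\rho=\sigma$, then $x$ is the centre of $Q$.
\end{lemma}
\begin{proof}
Divide $Q$ into cubes of side $t=\rho/l$. At least half of them have no design point in their interior; call their centres $x_i$. Put
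\[
\beta=\gamma\sum_i\phi\big(2(\cdot-x_i)/t\big),\qquad\gamma=c\min(\sigma,t^s\rho^{-K/2}).
\]
The supports are disjoint, so $\|\beta\|_{H^n}\lesssim\gamma t^{-n}\rho^{K/2}$ for integers $n\ge0$, and hence for $n=s$ by interpolation. For small $c$ we thus have $\|\beta\|_{H^s}\le1$ and $|\beta|\le\sigma/2$.

The set $\{\beta=\gamma\}$ has measure $\gtrsim\rho^K$. So there is a cube of side $\sigma$ in $Q$ that meets it in a set $T$ with $|T|\gtrsim\sigma^K$. Let $x$ be the centre of this cube, and let $\G_\pm=\iota_x\pm\beta\eone$. On $T$, the difference of the two potentials is $2\gamma(u-x)\cdot\eone/\sigma^2$, which is bounded. The normalising constants are comparable, and $\mu_+$ has density comparable to $\sigma^{-K}$ on $T$. By Lemma \ref{lem:hell},
\[
\dhh(\mu_+,\mu_-)^2\gtrsim\frac{\gamma^2}{\sigma^{2K+4}}\iint_{T\times T}\big((u-u')\cdot\eone\big)^2du\,du'\gtrsim\frac{\gamma^2}{\sigma^2}.
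\]
The last step holds because, for each $u$, at least half of the points $u'\in T$ have $|(u-u')\cdot\eone|\gtrsim\sigma$.
\end{proof}

\subsection{Designs chosen in advance}
\begin{theorem}\label{thm:noise}
Let $K/2<s\le\tau$, let $U$ be quasi-uniform, and put
\[
a=\frac{h^s}{\sigma\max(\sigma,h)^{K/2}},\qquad b=\frac{h^\nu}{\sigma}.
\]
There is a constant $c_0>0$ such that, if $a+b\le c_0$, then for all $M\in\N\cup\{\infty\}$,
\[
\sup_{\PP_\sigma}\Err_{\rm mean}\asymp a,\qquad\sup_{\PP_\sigma}\Err_M\asymp a+b^2+M^{-1/2}b .
\]
The first statement needs only $a\le c_0$. Furthermore, every method that uses the values of $\G$ at $N$ points chosen in advance has worst case error $\gtrsim\min(1,a)$, where $h$ is replaced by $N^{-1/K}$.
\end{theorem}
\begin{proof}
We start with the upper bounds. Note that $h\le h_0$ if $c_0$ and $\sigma_0$ are small. By Proposition \ref{prop:var}(a), $v=JP^2\lesssim b^2\sigma^2$, so we may assume that $v\le\sigma^2$. On the set where $\|e\|\le\sigma$, \eqref{eq:stable} gives $\omega\lesssim\exp(-c\|u-\ud\|^2/\sigma^2)$. On this set, the terms of \eqref{eq:upper} involving $v$ thus contribute $\lesssim b^4+b^2/M$. Off this set, they are bounded by twice the term involving $e$.

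It remains to bound $\sigma^{-K-2}\int_X\omega\|e\|^2$, for which we use Proposition \ref{prop:mean}. If $h<\sigma$, it is $\lesssim\sigma^{-K-2}h^{2s}=a^2$. If $h\ge\sigma$, then $\sup_X\|e\|\lesssim h^{s-K/2}=a\sigma$. So the Gaussian bound on $\omega$ holds everywhere, and we again obtain $a^2$.

Next, let $U$ be any set of $N$ points. Put $t=c_1N^{-1/K}$, $l=\lceil\sigma/t\rceil$ and $\rho=lt\asymp\max(\sigma,t)$. The cube $Q_0$ contains $\gtrsim\rho^{-K}$ disjoint open cubes of side $\rho$. One of them contains at most $CN\rho^K=Cc_1^Kl^K\le l^K/2$ points of $U$, for a small constant $c_1$. Lemma \ref{lem:fool} and the triangle inequality prove the last claim of the theorem, and hence the lower bound $a$.

Finally, we prove the lower bound $b^2+M^{-1/2}b$. For small $c$, the set $E=\{u\in Q_0:d_U(u)\ge ch\}$ has measure at least $|Q_0|/2$. Averaging over $x$, we find a point $x$ within $3\sqrt J\sigma$ of $Q_0$ such that
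\[
T=\{u\in E:2\sqrt J\sigma\le\|u-x\|\le3\sqrt J\sigma\}
\]
has measure $\gtrsim\sigma^K$. Let $T'=B(x,\theta\sigma)$, for a constant $\theta\le1/2$ to be chosen. Take $y=0$, and let $\G$ be the interpolant of $\iota_x$. By Proposition \ref{prop:mean} with $s=\tau$, $\|\G-\iota_x\|\lesssim b\sigma$ on $X$. Hence $(\G,0)\in\PP_\sigma$, and for this problem $e=0$.

Write $z=\G/\sigma$, $\zeta=\xi/\sigma$ and $S=P^2/\sigma^2$. Then $S\lesssim b^2$ on $X$, and $S\gtrsim b^2$ on $T$. We have $W=\exp(-z\cdot\zeta-\|\zeta\|^2/2)$ with $\zeta\sim\mathcal N(0,SI)$, so
\[
\EE(W)=(1+S)^{-J/2}\exp\Big(\frac{S\|z\|^2}{2+2S}\Big),\qquad\chi\le\exp(S\|z\|^2)\le\exp(\|z\|^2/4).
\]
By \eqref{eq:stable}, $\bar\chi\le Z^{-1}\int_X\exp(-\|z\|^2/4)\,d\mu_0\lesssim1$. On $T\cup T'$, both $z$ and $\chi$ are bounded, and Taylor expansion gives
\[
\EE(W)=1+\tfrac12S(\|z\|^2-J)+O(b^4),\qquad\EE|W-1+z\cdot\zeta|\lesssim b^2.
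\]
For small $b$, we have $\|z\|^2\ge3J$ on $T$ and $\|z\|\le\theta+Cb\le1$ on $T'$. So for $(u,u')\in T\times T'$,
\[
\EE D\ge JS(u)-Cb^4\gtrsim b^2,\qquad\EE|D|\ge cb-C(\theta+b)b\gtrsim b,
\]
provided that $\theta$ and $c_0$ are small. Since $\mu^y(T)\gtrsim1$ and $\mu^y(T')\gtrsim1$, Lemma \ref{lem:lower} completes the proof.
\end{proof}

For $h<\sigma$ we have $a\asymp Z^{-1/2}h^s/\sigma$. So the powers of $Z$ and $\sigma$ in the first term of \eqref{eq:upper} cannot be improved.

\subsection{Sequential designs}
A {\em sequential method} is given $y$, $\sigma$ and the constants defining $\PP_\sigma$. It evaluates $\G$ at points of $X$, each chosen deterministically from the previous values, and returns a probability measure. Let $N^*(\varepsilon,\sigma)$ be the least $N$ such that some sequential method with at most $N$ evaluations has Hellinger error at most $\varepsilon$ on all of $\PP_\sigma$. We consider $s=\tau$ and $\nu>1$, which is the range in which $H^\tau$ embeds in $C^1$.

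\begin{theorem}\label{thm:seq}
Let $s=\tau$ and $\nu>1$. For $\sigma\le\sigma_0$ and $0<\varepsilon\le1/4$,
\[
N^*(\varepsilon,\sigma)\asymp\log\log(1/\sigma)+(\sigma^{\nu-1}/\varepsilon)^{K/\tau}.
\]
The upper bound is attained by the mean-based approximation \eqref{eq:pred} on a sequential design.
\end{theorem}
\begin{proof}
{\em Upper bound.} Let $x\in X$ and $t\le\delta\min(r,\diam X)$. To {\em refine $B(x,r)$ at scale $t$} means to add a maximal $t$-separated subset of $X\cap B(x,2r)$ to the design. This costs $\lesssim(r/t)^K$ evaluations. By \eqref{eq:native} and Lemma \ref{lem:local}(c), the current design and all later ones then satisfy
\begin{equation}\label{eq:refine}
\sup_{X\cap B(x,r)}\|e\|\le C_1t^\nu,\qquad\|e\|_{L^2(X\cap B(x,r))}\le C_1t^\tau.
\end{equation}

The first stage locates $\ud$. Let $x_0\in X$ be arbitrary, and put $r_0=2\diam X$ and $r_{i+1}=\frac12r_0(r_i/r_0)^\nu$. Let $i_*$ be the first index with $r_{i_*+1}<8\kappa^2\sigma$, so that $i_*\lesssim\log\log(1/\sigma)$. Fix a constant $\theta\le\delta/2$ so small that $C_1(\theta r_i)^\nu\le r_{i+1}/(16\kappa)$ for all $i$. For $i=0,\dots,i_*$, refine $B(x_i,r_i)$ at scale $\theta r_i$, and let $x_{i+1}$ minimise $\|m_N-y\|$ over $X\cap B(x_i,r_i)$, where $m_N$ is the current mean. Each step costs a bounded number of evaluations.

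If $\|x_i-\ud\|\le r_i/2$, then \eqref{eq:refine} gives $\|\G(x_{i+1})-y\|\le\|\G(\ud)-y\|+r_{i+1}/(8\kappa)$. By \eqref{eq:stable},
\[
\|x_{i+1}-\ud\|\le\kappa^2\sigma+r_{i+1}/8 .
\]
By induction, $\|x_i-\ud\|\le r_i/2$ for all $i\le i_*$, and $x_*=x_{i_*+1}$ satisfies $\|x_*-\ud\|\le2\kappa^2\sigma$.

This stage also rules out spurious modes. Given $u\in X$, let $i\le i_*$ be the largest index with $\|u-\ud\|\le r_i/2$. Then $u\in B(x_i,r_i)$, and either $r_{i+1}<2\|u-\ud\|$ or $r_{i+1}<8\kappa^2\sigma$. For all later designs, we therefore have $\|e(u)\|\le\|u-\ud\|/(8\kappa)+\kappa\sigma/2$. Combined with \eqref{eq:stable}, this shows that the weight in \eqref{eq:upper}, with $v=0$, satisfies
\begin{equation}\label{eq:tail}
\omega(u)\lesssim\exp(-c\|u-x_*\|^2/\sigma^2),\qquad\text{and also}\qquad\|e(u)\|\lesssim\sigma+\|u-x_*\|.
\end{equation}

The second stage resolves the posterior. Let $n\in\N$, and let $\Lambda$ be a large constant. Let $j_*$ be the first $j\ge0$ such that $4^j\ge\Lambda\log(n/\sigma)$ or $2^j\sigma\ge\diam X$. For $j=0,\dots,j_*$, refine $B(x_*,2^j\sigma)$ at scale
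\[
t_j=\tfrac\delta2\,2^j\sigma\min(1,2^jn^{-1/K}).
\]
The cost is $\lesssim\sum_{j\le j_*}(1+2^{-jK}n)\lesssim n+\log\log(1/\sigma)$. Split the integral in \eqref{eq:upper} into the dyadic shells around $x_*$ and the complement of $B(x_*,2^{j_*}\sigma)$ in $X$. If the latter is not empty, then $4^{j_*}\ge\Lambda\log(n/\sigma)$. By \eqref{eq:refine} and \eqref{eq:tail},
\[
\Err_{\rm mean}^2\lesssim\sigma^{-K-2}\sum_{j\le j_*}\exp(-c4^j)\,t_j^{2\tau}+(\sigma/n)^{c\Lambda}\lesssim\sigma^{2\nu-2}n^{-2\tau/K},
\]
if $\Lambda$ is large enough. Choosing $n=\lceil C(\sigma^{\nu-1}/\varepsilon)^{K/\tau}\rceil$ proves the upper bound.

{\em Lower bound, second term.} Consider a method with $N\ge1$ evaluations and error at most $\varepsilon$. Let $Q\subset Q_0$ be a cube of side $\sigma$ with centre $x$, and let $U$ be the set of points that the method uses on the problem $(\iota_x,0)$. Apply Lemma \ref{lem:fool} with $l=\lceil(2N)^{1/K}\rceil$. On $(\G_\pm,0)$ the method sees the same values and returns the same measure. Hence $\varepsilon\gtrsim\sigma^{\nu-1}N^{-\tau/K}$.

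{\em Lower bound, first term.} We take $y=0$ and construct the forward map in response to the method. Fix a ball $B(x_0,r_0)\subset X$ of small constant radius, and put $r_{i+1}=r_i^{\nu+1}$ and $\G_0=\iota_{x_0}$. Suppose that $\G_i=\iota_{x_i}$ on $B(x_i,r_i)$, that the first $i$ evaluation points lie outside the interior of this ball, and that their values agree with $\G_i$. Define
\[
\G_i^\pm=\G_i\mp r_{i+1}\,\phi\big((\cdot-x_i)/r_i\big)\eone,\qquad x_i^\pm=x_i\pm r_{i+1}\eone .
\]
Both maps agree with the first $i$ values, and $\G_i^\pm=\iota_{x_i^\pm}$ on $B(x_i^\pm,r_{i+1})\subset B(x_i,r_i/2)$. These two balls have disjoint interiors, so the next evaluation point misses one of the interiors. We choose that sign to define $\G_{i+1}$ and $x_{i+1}$, and answer with the value of $\G_{i+1}$. This completes the inductive step.

By \eqref{eq:bump}, the $i$th perturbation has $H^\tau$ norm $\lesssim r_i$, and its Lipschitz constant is $\lesssim r_i^\nu$. For small $r_0$, the sum of the perturbations thus has $H^\tau$ norm at most $1$ and Lipschitz constant at most $1/2$. Hence $(\G_N^\pm,0)\in\PP_\sigma$, with $\ud=x_N^\pm$, and the method returns the same measure for both problems. Their posteriors have Gaussian tails of width $\sigma$ around points at distance $2r_{N+1}$. If $r_{N+1}/\sigma$ exceeds a suitable constant, then their Hellinger distance exceeds $1/2$, which contradicts $\varepsilon\le1/4$. Therefore $r_0^{(\nu+1)^{N+1}}=r_{N+1}\lesssim\sigma$. For small $\sigma_0$, this gives $N\gtrsim\log\log(1/\sigma)$.
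\end{proof}

The doubly logarithmic term is the familiar cost of superlinear root finding (cf.\ \cite{nrw}). For comparison, let $\varepsilon$ be small. By Theorem \ref{thm:noise}, designs chosen in advance need of order $(\sigma\varepsilon)^{-K/\nu}$ points if $\varepsilon\ge\sigma^{\nu-1}$, and of order $\sigma^{-K}(\sigma^{\nu-1}/\varepsilon)^{K/\tau}$ points otherwise.

\section{Conclusions and further work}\label{sec:conc}
The Hellinger error of a Gaussian process approximation has three sources: the error in the predictive mean, the predictive variance, and the predictive standard deviation divided by the square root of the number of samples. We have shown that each of them is present in the worst case, at fixed noise level and in the small noise limit. For concentrated posteriors, a sequential design reduces the cost from a power of $1/\sigma$ to the least possible order.

Our rates cover the smoothness range $K/2<s\le\nu+K/2$ considered in \cite{st}. For smoother forward maps, the orders of the sample approximation, and of the marginal approximation with $\nu\le K/2$, are unchanged. In the other cases the predictive mean may converge faster than $h^{\nu+K/2}$, and we have not determined the exact order. The rates also assume a fixed kernel. When its variance is estimated from the data, the predictive variance can be much smaller \cite{stk}; Theorems \ref{thm:upper} and \ref{thm:two} still apply to such emulators.

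Section \ref{sec:noise} treats only emulators of $\G$ for problems satisfying \eqref{eq:stable}, and Theorem \ref{thm:seq} is restricted to $\nu>1$ and to deterministic methods. It would be interesting to find the corresponding complexity for underdetermined problems, in which the posterior concentrates near a submanifold.

\end{document}
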